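\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\artanh}{artanh}
\def\a{\alpha}
\def\s{\sigma}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}

\begin{document}

\title[Hankel--Dunkl symmetrization]{Symmetrization for the Hankel--Dunkl transform\\ and best constants for potential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Hankel--Dunkl setting, the Riesz and P\'olya--Szeg\H{o} rearrangement inequalities can fail for functions that are not even. We recover both by giving up equimeasurability. For the group $\mathbb Z_2^d$ and any non-negative multiplicity, we construct a radial symmetrization that does not decrease the bilinear forms of the heat semigroup. It preserves the $L^1$ and $L^2$ norms, does not decrease the $L^q$ norms for $q>2$, and does not increase the $L^p$ norms for $1<p<2$. It follows that, for $p\le2\le q$, the best constants in $L^p-L^q$ inequalities with monotone radial weights for the Dunkl--Riesz and Dunkl--Bessel potentials are given by those of the Hankel potentials. For the Riesz potential in dimension one, with power weights, we prove this for all $1<p\le q<\infty$.
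\end{abstract}

\maketitle

\section{Introduction}

Fractional integrals for the Hankel transform go back to Muckenhoupt and Stein \cite{MS}. They describe the action of Riesz potentials on radial functions, with the dimension allowed to be a real number. In Euclidean spaces this radial theory also governs the sharp form of the general theory. By the Riesz rearrangement inequality, the best constant in the Stein--Weiss inequality \cite{SW} with non-negative weight exponents can be computed on radial functions; see Lieb \cite{L}.

Riesz potentials for the Dunkl transform were introduced by Thangavelu and Xu \cite{TX2} and studied further in \cite{HMS}. In dimension one, Nowak and Stempak \cite{NS} found all the power-weighted $L^p-L^q$ bounds. They showed that the admissible parameters are the same for the Hankel--Dunkl potential and for the Hankel potential. Gorbachev, Ivanov and Tikhonov \cite{GIT} proved the Stein--Weiss inequality for every reflection group and found its best constant for $p=q$. That constant is again the Hankel one.

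For $p<q$ one would like to symmetrize. The obstacle is that Dunkl analysis has lacked a sharp rearrangement inequality for functions which are not invariant under the group. The natural candidate, radial rearrangement with respect to the Dunkl measure, can increase the energy (Remark \ref{rem:fail}). Velicu \cite{Ve} used rearrangements on Weyl chambers, and obtained estimates of the Dunkl--Sobolev constant.

In this paper we supply such an inequality for the group $\mathbb Z_2^d$ (Theorems \ref{thm:one} and \ref{thm:multi}). Our symmetrization changes the distribution function, but in a definite direction: $\int\Phi(f)$ does not decrease when $\Phi'$ is convex, and does not increase when $\Phi'$ is concave. For $p\le2\le q$ this serves as well as equimeasurability. A single map therefore reduces the sharp Hardy--Littlewood--Sobolev, Stein--Weiss, Bessel potential, Sobolev and Nash inequalities to their Hankel versions (Theorem \ref{thm:pot} and Corollary \ref{cor:sob}). A separate argument removes the restriction on $p$ and $q$ for the Riesz potential of \cite{NS} (Theorem \ref{thm:all}).

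The construction alternates small shifts with polarizations. This idea comes from Euclidean continuous symmetrization, see Solynin \cite{So} and Brock and Solynin \cite{BS}. Our shifts are the unitary group generated by the Dunkl operator. They commute with all Dunkl convolutions, but they do not preserve distribution functions. The key observation is that their effect on $\int\Phi(f)$ is given by the error of the trapezoid rule for $\Phi'$, and that polarization fixes the sign of this error.

We do not treat non-abelian reflection groups, since the proof uses the product structure of $\mathbb Z_2^d$. We also leave open exponents on the same side of $2$ when $d\ge2$, and we do not discuss uniqueness of extremal functions.

Section \ref{sec:prel} describes the setting and contains the statements. The symmetrization is constructed in Section \ref{sec:sym}. The results on best constants are proved in Section \ref{sec:LpLq}.

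\subsection*{Notation}
Norms $\|\cdot\|_p$ and pairings $\langle\cdot,\cdot\rangle$ refer to the measure $w_\a$ defined below, and $L^2_+$ is the cone of non-negative functions in $L^2(w_\a)$. A function is \emph{symmetric decreasing} if it is a non-negative, non-increasing function of $|x|$. By $f^*$ we denote the symmetric decreasing function equimeasurable with $|f|$ with respect to $w_\a$. For $f$ on $\R$ we put $f_\pm(x)=f(\pm x)$, $x>0$. We write $\vee$ and $\wedge$ for maximum and minimum, $t^+=t\vee0$, and $p'$ for the exponent conjugate to $p$. Integrals of non-negative functions and best constants may be infinite.

\section{Preliminaries and statement of results}\label{sec:prel}

Let $\a\in[-1/2,\infty)^d$ and set
$$
dw_\a(x)=\prod_{i=1}^d|x_i|^{2\a_i+1}\,dx,\qquad N=\sum_{i=1}^d(2\a_i+2),\qquad \lambda=N/2-1 .
$$
Let $d\mu_\lambda(r)=r^{2\lambda+1}dr$ on $(0,\infty)$, and define $\omega>0$ by $\int f(|x|)\,dw_\a=\omega\int f\,d\mu_\lambda$. For $d=1$ we have $\lambda=\a$ and $\omega=2$.

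We use two classes of $C^1$ functions on $[0,\infty)$ vanishing at $0$. The class $\mathcal A$ consists of those whose derivative is non-negative, non-decreasing and convex. The class $\mathcal B$ consists of those whose derivative is non-negative and concave. For $f,g\in L^2_+$ we write $f\preceq g$ if
\begin{equation}\label{order}
\int V\Phi(f)\,dw_\a\le\int V\Phi(g)\,dw_\a
\qquad\text{and}\qquad
\int U\Psi(f)\,dw_\a\ge\int U\Psi(g)\,dw_\a
\end{equation}
for all $\Phi\in\mathcal A$, all $\Psi\in\mathcal B$, every symmetric decreasing $V$, and every $U\ge0$ that is a non-decreasing function of $|x|$.

Observe that $t^q\in\mathcal A$ for $q\ge2$, and $t^p\in\mathcal B$ for $1\le p\le2$. The functions $t$ and $t^2$ belong to both classes. Hence $f\preceq g$ implies $\|f\|_1=\|g\|_1$ and $\|f\|_2=\|g\|_2$.

\subsection{The one-dimensional setting}
Let $d=1$ and $k=\a+1/2\ge0$. The Dunkl operator is
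$$
Tf(x)=f'(x)+k\,\frac{f(x)-f(-x)}{x}.
$$
We recall some standard facts, see \cite{J,R2}. The Hankel--Dunkl transform is a unitary operator on $L^2(w_\a)$ with a bounded kernel. It preserves the Schwartz class and turns $T$ into multiplication by $iy$. Thus the closure of $T$ on $C_c^\infty(\R)$ is skew-adjoint. We denote its domain by $\D$ and put $\|f\|_\D=\|f\|_2+\|Tf\|_2$. The Dunkl Laplacian is $\mathbb L_\a=-T^2$.

For real $f\in C_c^\infty(\R)$, integration by parts gives
\begin{equation}\label{energy}
\|Tf\|_2^2=\int f'(x)^2\,dw_\a(x)+\frac k2\int\Big(\frac{f(x)-f(-x)}{x}\Big)^2dw_\a(x).
\end{equation}
This identity extends to all real $f\in\D$. By mollification, $\D$ contains the Lipschitz functions of compact support.

Let $\nu$ be the probability measure on $[-1,1]$ with density $c_k(1+s)(1-s^2)^{k-1}$ if $k>0$, and the unit mass at $1$ if $k=0$. The Dunkl convolution with an even function $K\ge0$ is
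$$
K*f(x)=\int\widetilde K(x,y)f(y)\,dw_\a(y),\qquad
\widetilde K(x,y)=\int_{-1}^1K\big(\sqrt{x^2+y^2-2xys}\,\big)\,d\nu(s).
$$
If $K\in L^1(w_\a)$, this operator is a bounded multiplier of the Hankel--Dunkl transform \cite{R1,TX1}. In particular, it commutes with the unitary group $e^{\e T}$. The heat semigroup $\mathbb W_t=\exp(-t\mathbb L_\a)$ acts by convolution with a positive multiple of $\exp(-x^2/(4t))$.

The basic result of the paper is the following Riesz rearrangement inequality.

\begin{thm}\label{thm:one}
Let $d=1$ and $\a\ge-1/2$. There is a map $f\mapsto f^\flat$ of $L^2_+$ into itself with the following properties, for all $f,g\in L^2_+$.
\begin{itemize}
\item[(i)] $f^\flat$ is symmetric decreasing, and $f^\flat=f$ if $f$ is symmetric decreasing.
\item[(ii)] $\|f^\flat-g^\flat\|_2\le\|f-g\|_2$.
\item[(iii)] $f\preceq f^\flat$.
\item[(iv)] $\langle K*f,g\rangle\le\langle K*f^\flat,g^\flat\rangle$ for every symmetric decreasing $K$.
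\end{itemize}
\end{thm}

The map is obtained by a compactness argument, and we do not claim that it is unique. For $\a=-1/2$ one can take $f^\flat=f^*$. This is not possible for any other $\a$.

\begin{rem}\label{rem:fail}
Let $k>0$. Define $f(x)=1\wedge(x/\delta)\wedge((1-x)/\delta)$ on $(0,1)$, and $f=0$ elsewhere. By \eqref{energy}, $\delta\|Tf\|_2^2\to1$ as $\delta\to0$. The function $f^*$ falls from $1$ to $0$ near the points $\pm2^{-1/N}$, on a set of measure $(1+o(1))\delta$. Thus $\int|(f^*)'|\,dw_\a\to2^{1/N}$, and the Cauchy--Schwarz inequality gives $\liminf\delta\|Tf^*\|_2^2\ge2^{2/N}>1$. So the P\'olya--Szeg\H{o} inequality fails for $f^*$. By \eqref{lim} below, (iv) fails for $f^*$ as well. The underlying fact about weighted perimeters is noted in \cite[Remark 1.5]{CR}.
\end{rem}

\subsection{The multi-dimensional setting}
For general $d$, let $\mathbb L_\a$ be the sum of the operators $\mathbb L_{\a_i}$ acting in the separate variables. This is the Dunkl Laplacian of the group $\mathbb Z_2^d$. The semigroup $\mathbb W_t=\exp(-t\mathbb L_\a)$ is symmetric and Markov, and its kernel is the product of the one-dimensional kernels. On radial functions it acts as the Hankel semigroup $\exp(-tL_\lambda)$, where $L_\lambda=-\frac{d^2}{dr^2}-\frac{2\lambda+1}{r}\frac d{dr}$; see \cite{R2}.

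\begin{thm}\label{thm:multi}
Let $d\ge1$ and $\a\in[-1/2,\infty)^d$. There is a map $f\mapsto f^\sharp$ of $L^2_+$ into itself which has properties {\rm(i)--(iii)} of Theorem \ref{thm:one} and satisfies
\begin{align}
\langle\mathbb W_tf,g\rangle&\le\langle\mathbb W_tf^\sharp,g^\sharp\rangle,\qquad t>0,\label{riesz}\\
\|\mathbb L_\a^{s/2}f^\sharp\|_2&\le\|\mathbb L_\a^{s/2}f\|_2,\qquad 0<s\le1.\label{ps}
\end{align}
\end{thm}

For $s=1$ and functions even in each variable, \eqref{ps} was known with $f^*$ in place of $f^\sharp$, by the work of Cabr\'e and Ros-Oton \cite{CR}. We use their result. The content of Theorem \ref{thm:multi} is the passage from arbitrary functions to even ones.

\subsection{Best constants}
Given a positive $\s$-finite measure $\rho$ on $(0,\infty)$, consider the potential operators
$$
\mathbb P=\int_0^\infty\mathbb W_t\,d\rho(t),\qquad P=\int_0^\infty\exp(-tL_\lambda)\,d\rho(t).
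$$
The choice $d\rho=t^{\s-1}dt/\Gamma(\s)$ gives the Riesz potentials $\mathbb I^{\a,\s}$ and $I^{\lambda,\s}$. An extra factor $e^{-t}$ gives the Bessel potentials. Let $U_1$ and $U_2$ be positive non-decreasing functions on $(0,\infty)$. Denote by $\mathbf C(\mathbb P)$ and $\mathbf C(P)$ the best constants in
\begin{align*}
\big\|U_2(|x|)^{-1}\,\mathbb Pf\big\|_{L^q(w_\a)}&\le \mathbf C(\mathbb P)\,\big\|U_1(|x|)f\big\|_{L^p(w_\a)},\\
\big\|U_2^{-1}Pf\big\|_{L^q(\mu_\lambda)}&\le \mathbf C(P)\,\big\|U_1f\big\|_{L^p(\mu_\lambda)}.
\end{align*}
The kernels are non-negative, so only $f\ge0$ need be considered.

\begin{thm}\label{thm:pot}
Let $d\ge1$, $\a\in[-1/2,\infty)^d$ and $1\le p\le2\le q\le\infty$. Then
$$
\mathbf C(\mathbb P)=\omega^{1/q-1/p}\,\mathbf C(P).
$$
\end{thm}

If $N$ is an integer, the same identity holds for the Euclidean potential on $\R^N$. So $\mathbf C(\mathbb P)$ is then the corresponding best constant on $\R^N$, multiplied by $(\omega/|\mathbb S^{N-1}|)^{1/q-1/p}$.

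\begin{cor}\label{cor:sob}
Let $0<s\le1$, $0<\theta\le1$ and $1\le p\le2\le q<\infty$. The best constant in
$$
\|f\|_q\le C\,\|\mathbb L_\a^{s/2}f\|_2^{\theta}\,\|f\|_p^{1-\theta},\qquad f\in L^2(w_\a),
$$
does not change when $f$ is required to be symmetric decreasing.
\end{cor}

This includes the Nash and Sobolev inequalities. For instance, for $N>2$ the function $(1+|x|^2)^{1-N/2}$ gives the best constant in $\|f\|_{2N/(N-2)}\le C\|\mathbb L_\a^{1/2}f\|_2$, because it does so among radial functions \cite[Theorem 1.3]{CR}. Existence of extremal functions for the Dunkl--Sobolev and Stein--Weiss inequalities was studied in \cite{AAP}.

For the Riesz potential in dimension one, the exponents may also lie on the same side of $2$.

\begin{thm}\label{thm:all}
Let $d=1$, $\a\ge-1/2$, $0<\s<\a+1$ and $1<p\le q<\infty$. Let $U_1(r)=r^a$ and $U_2(r)=r^b$ with $a,b\ge0$. Then
$$
\mathbf C(\mathbb I^{\a,\s})=2^{1/q-1/p}\,\mathbf C(I^{\a,\s}).
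$$
\end{thm}

It is shown in \cite{NS} that these two constants are finite for the same parameters. The case $p=q$ of Theorem \ref{thm:all} is contained in \cite{GIT}. For $\a>-1/2$ and $p<q$ we know of no earlier statement of the equality.

\section{Construction of the symmetrization}\label{sec:sym}

All functions in this section are real. In Sections \ref{ssec:step} and \ref{ssec:one} we assume that $d=1$.

\subsection{Polarization and shift}\label{ssec:step}
Define $Af$ by
$$
(Af)_+=|f_+|\vee|f_-|,\qquad (Af)_-=|f_+|\wedge|f_-|.
$$
We call $f$ \emph{polarized} if $Af=f$, that is, if $f_+\ge f_-\ge0$. The map $A$ does not increase distances in $L^2(w_\a)$. It preserves $\int V\Phi(|f|)\,dw_\a$ whenever $V$ is even.

For $x,y>0$ put
$$
K_e(x,y)=\widetilde K(x,y)+\widetilde K(x,-y),\qquad K_o(x,y)=\widetilde K(x,y)-\widetilde K(x,-y).
$$
These kernels are symmetric. Since $\widetilde K(-x,-y)=\widetilde K(x,y)$, the function $u=K*f$ satisfies
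\begin{equation}\label{eo}
u_++u_-=\int_0^\infty K_e(\cdot,y)(f_++f_-)(y)\,d\mu_\a(y),\qquad
u_+-u_-=\int_0^\infty K_o(\cdot,y)(f_+-f_-)(y)\,d\mu_\a(y).
\end{equation}
For $k>0$, with $R_s=\sqrt{x^2+y^2-2xys}$, we have
\begin{equation}\label{eo2}
K_e=2c_k\int_{-1}^1K(R_s)(1-s^2)^{k-1}ds,\qquad K_o=2c_k\int_{-1}^1sK(R_s)(1-s^2)^{k-1}ds.
\end{equation}
The next lemma is the two-point rearrangement argument of Baernstein and Taylor \cite{BT}.

\begin{lem}\label{lem:pol}
Let $K$ be symmetric decreasing. Then $0\le K_o\le K_e$ and
$$
\langle K*|f|,|g|\rangle\le\langle K*Af,Ag\rangle .
$$
Moreover, if $f\in\D$, then $Af\in\D$ and $\|TAf\|_2\le\|Tf\|_2$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $K$ is bounded. The bounds for $K_o$ are clear when $k=0$. For $k>0$ they follow from \eqref{eo2}, because $K(R_s)$ is non-decreasing in $s$. For $f,g\ge0$,
$$
\langle K*f,g\rangle=\frac12\iint\big[K_e\,(f_++f_-)(y)(g_++g_-)(x)+K_o\,(f_+-f_-)(y)(g_+-g_-)(x)\big]\,d\mu_\a\, d\mu_\a .
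$$
The map $A$ keeps the sums and replaces the differences by their absolute values. This proves the inequality.

By the spectral theorem,
\begin{equation}\label{lim}
\|\mathbb L_\a^{1/2}f\|_2^2=\lim_{t\to0^+}t^{-1}\big(\|f\|_2^2-\langle\mathbb W_tf,f\rangle\big).
\end{equation}
Since $\langle\mathbb W_tf,f\rangle\le\langle\mathbb W_tAf,Af\rangle$ and $\|Af\|_2=\|f\|_2$, the last assertion follows.
\end{proof}

We now turn to the shifts $e^{\e T}$, which preserve real functions. The spectral theorem gives, for $g,h\in\D$ and $\e>0$,
\begin{equation}\label{taylor}
\|e^{\e T}g-g\|_2\le\e\|Tg\|_2,\qquad
\big|\langle e^{\e T}g-g-\e Tg,h\rangle\big|\le\e^2\|Tg\|_2\|Th\|_2 .
\end{equation}
For a $C^1$ function $\Phi$, let
$$
\tau_\Phi(\xi,\eta)=\tfrac12\big(\Phi'(\xi)+\Phi'(\eta)\big)(\xi-\eta)-\Phi(\xi)+\Phi(\eta).
$$
This is the error of the trapezoid rule for $\int_\eta^\xi\Phi'$. For $\xi\ge\eta$, it is non-negative if $\Phi'$ is convex on $[\eta,\xi]$, and non-positive if $\Phi'$ is concave there. For an even $V\in C^1(\R)$ define
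$$
J_{V,\Phi}(g)=\int_0^\infty\Big[-V'\,\big(\Phi(g_+)-\Phi(g_-)\big)+\frac{2k}{x}\,V\,\tau_\Phi(g_+,g_-)\Big]\,d\mu_\a .
$$

Suppose that $g\in C^1(\R)$ and that the integrands involved decay rapidly at infinity. Then
\begin{equation}\label{key}
\langle V\Phi'(g),Tg\rangle=J_{V,\Phi}(g).
\end{equation}
Indeed, integrating by parts on each half-line,
$$
\int V\,(\Phi(g))'\,dw_\a=-\int_0^\infty\Big(V'+\frac{2k}xV\Big)\big(\Phi(g_+)-\Phi(g_-)\big)\,d\mu_\a .
$$
The boundary terms at $0$ vanish for $k>0$ and cancel for $k=0$. The difference part of $T$ contributes
$$
\int_0^\infty\frac kx\,V\,\big(\Phi'(g_+)+\Phi'(g_-)\big)(g_+-g_-)\,d\mu_\a .
$$
Adding the two expressions gives \eqref{key}.

Call a pair $(V,\Phi)$ \emph{regular} if both functions are even and $C^1$ on $\R$, $V$ and $V'$ are bounded, $\Phi(0)=0$, and $\Phi'$ is Lipschitz.

\begin{lem}\label{lem:step}
For every regular pair $(V,\Phi)$ there is a constant $C$ such that, for all $g\in\D$ and $\e>0$,
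$$
\Big|\int V\Phi(e^{\e T}g)\,dw_\a-\int V\Phi(g)\,dw_\a-\e J_{V,\Phi}(g)\Big|\le C\e^2\|g\|_\D^2 .
$$
\end{lem}

\begin{proof}
Let first $g\in C_c^\infty(\R)$, and put $h=V\Phi'(g)$. This function is Lipschitz and compactly supported. By \eqref{energy}, $\|Th\|_2\le C\|g\|_\D$. Taylor's formula and \eqref{taylor} give
\begin{align*}
\int V\big(\Phi(e^{\e T}g)-\Phi(g)\big)\,dw_\a&=\langle h,e^{\e T}g-g\rangle+O\big(\e^2\|Tg\|_2^2\big)\\
&=\e\langle h,Tg\rangle+O\big(\e^2\|g\|_\D^2\big).
\end{align*}
Now apply \eqref{key}.

We have $|\Phi(t)|\le Ct^2$ and $|\tau_\Phi(\xi,\eta)|\le C(\xi-\eta)^2$. By \eqref{energy}, convergence in $\D$ implies convergence of both $g_+-g_-$ and $k(g_+-g_-)/x$ in $L^2(\mu_\a)$. Hence $J_{V,\Phi}$ is continuous on $\D$, by generalized dominated convergence. The other two terms are continuous on $L^2(w_\a)$. The general case follows by density.
\end{proof}

The following even functions will be used:
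$$
\Phi_c(t)=\big((|t|-c)^+\big)^2,\qquad \Psi_c(t)=t^2-\Phi_c(t),\qquad c\ge0 .
$$
On $[0,\infty)$ both are non-decreasing, $\Phi_c'$ is convex and $\Psi_c'$ is concave. Therefore, for polarized $g\in\D$ and regular pairs,
\begin{equation}\label{sign}
\begin{aligned}
J_{V,\Phi_c}(g)&\ge0&&\text{if $V$ is symmetric decreasing},\\
J_{U,\Psi_c}(g)&\le0&&\text{if $U\ge0$ is non-decreasing in $|x|$}.
\end{aligned}
\end{equation}
For $\Phi_0(t)=t^2$ the trapezoid error vanishes. Thus
\begin{equation}\label{quad}
J_{V,\Phi_0}(g)=-\int_0^\infty V'\,(g_+^2-g_-^2)\,d\mu_\a ,
\end{equation}
and this functional is continuous on $L^2(w_\a)$.

\subsection{Symmetrization in dimension one}\label{ssec:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $m\in\mathbb N$ let $\e=m^{-2}$. For $f\in L^2_+$ put
$$
f_{m,n}=(Ae^{\e T})^nAf,\qquad 0\le n\le m^3 .
$$
These functions are polarized. The total time $m^3\e=m$ tends to infinity, while the total error $m^3\e^2=1/m$ tends to zero.

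Each map $f\mapsto f_{m,n}$ preserves the $L^2$ norm and does not increase $L^2$ distances. Since $e^{\e T}$ is unitary and commutes with convolutions, Lemma \ref{lem:pol} gives
\begin{equation}\label{e0}
\langle K*f,g\rangle\le\langle K*f_{m,n},g_{m,n}\rangle
\end{equation}
for every symmetric decreasing $K\in L^1(w_\a)$.

\smallskip
\noindent\textbf{Step 1: estimates along the sequence.}
Let $0\le f\in C_c^\infty(\R)$. By Lemma \ref{lem:pol}, \eqref{taylor} and the identity $Af_{m,n}=f_{m,n}$,
\begin{equation}\label{e1}
\|f_{m,n}\|_\D\le\|f\|_\D,\qquad \|f_{m,n+1}-f_{m,n}\|_2\le\e\|Tf\|_2 .
\end{equation}
Let $0\le n\le n'\le m^3$. Summing the estimate of Lemma \ref{lem:step}, we get for each regular pair
\begin{equation}\label{e2}
\int V\big(\Phi(f_{m,n'})-\Phi(f_{m,n})\big)\,dw_\a=\e\sum_{n\le j<n'}J_{V,\Phi}(f_{m,j})+O\big(\|f\|_\D^2/m\big).
\end{equation}
The implicit constant depends only on $V$, $\Phi$ and $\a$.

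If $\eta\in C_c^\infty(\R)$ is polarized, then $\langle Ah,\eta\rangle\ge\langle h,\eta\rangle$ for all $h\in L^2(w_\a)$. Together with \eqref{taylor} this yields
\begin{equation}\label{e3}
\langle f_{m,n'}-f_{m,n},\eta\rangle\ge-\e\sum_{n\le j<n'}\langle f_{m,j},T\eta\rangle-\frac1m\|Tf\|_2\|T\eta\|_2 .
\end{equation}

We claim that every sequence $(f_{m,n(m)})_m$ is relatively compact in $L^2(w_\a)$. Choose a smooth $U\ge0$, non-decreasing in $|x|$, which vanishes on the support of $f$ and equals $1$ for $|x|\ge R$. By \eqref{quad} and \eqref{e2},
$$
\int_{|x|\ge R}f_{m,n}^2\,dw_\a=O(1/m).
$$
Restriction to $[-R,R]$ is a compact map from $\D$ to $L^2(w_\a)$. Indeed, cutting off large frequencies approximates it in norm by Hilbert--Schmidt operators, because the kernel of the transform is bounded. The claim now follows from \eqref{e1}.

\smallskip
\noindent\textbf{Step 2: definition of the map.}
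Let $Q=J_{V,\Phi_0}$ with $V(x)=e^{-x^2}$. By \eqref{quad}, a polarized $g$ satisfies $Q(g)\ge0$, with equality only if $g$ is even. From \eqref{e2},
$$
\e\sum_{0\le n<m^3}Q(f_{m,n})\le C\|f\|_\D^2 .
$$
Fix a sequence $f^{(1)},f^{(2)},\dots$ of non-zero, non-negative functions in $C_c^\infty(\R)$ which is dense in $L^2_+$. Divide the range $0\le n<m^3$ into $m$ consecutive blocks of length $m^2$. For at least one block, whose first index we call $n_m$,
\begin{equation}\label{block}
\sum_{i\ge1}2^{-i}\|f^{(i)}\|_\D^{-2}\;\e\sum_{n_m\le n<n_m+m^2}Q\big(f^{(i)}_{m,n}\big)\le\frac Cm .
\end{equation}

For $f=f^{(i)}$ put
$$
F_m(s)=f_{m,\,n_m+\lfloor sm^2\rfloor},\qquad 0\le s\le1 .
$$
By \eqref{e1}, $\|F_m(s)-F_m(s')\|_2\le(|s-s'|+\e)\|Tf\|_2$. Using Step 1, the Arzel\`a--Ascoli argument and a diagonal selection, we find a subsequence of the integers $m$ along which, for every $i$, $F_m$ converges uniformly to a continuous curve $F\colon[0,1]\to L^2_+$. From now on $m$ runs through this subsequence.

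The maps $f\mapsto f_{m,n_m}$ do not increase distances, and they converge on a dense set. Hence
$$
f^\flat=\lim_m f_{m,n_m}
$$
exists in $L^2(w_\a)$ for every $f\in L^2_+$. It satisfies (ii), and $\|f^\flat\|_2=\|f\|_2$. Property (iv) follows from \eqref{e0} for integrable $K$, and then for all $K$ by monotone convergence.

\smallskip
\noindent\textbf{Step 3: $f^\flat$ is symmetric decreasing.}
By (ii) it is enough to consider $f=f^{(i)}$. From \eqref{block} we obtain $\int_0^1Q(F(s))\,ds=0$. Each $F(s)$ is polarized and $F$ is continuous, so each $F(s)$ is even.

Let $V\in C_c^\infty(\R)$ be even. Passing to the limit in \eqref{e2} and using \eqref{quad}, we get
$$
\int V\big(F(s)^2-F(0)^2\big)\,dw_\a=\int_0^sJ_{V,\Phi_0}(F(s'))\,ds'=0 .
$$
Thus $F(s)=F(0)=f^\flat$ for all $s$.

Now take $0\le\eta\in C_c^\infty(0,\infty)$ and pass to the limit in \eqref{e3}, with $n=n_m$ and $n'=n_m+m^2$. Since $f^\flat$ is even, the result is
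$$
0\le\langle f^\flat,T\eta\rangle=\int_0^\infty f^\flat(x)\,\big(x^{2k}\eta(x)\big)'\,dx .
$$
Therefore $f^\flat$ is non-increasing on $(0,\infty)$.

\smallskip
\noindent\textbf{Step 4: $f\preceq f^\flat$.}
Apply \eqref{e2} with $n=0$ and $n'=n_m$, use \eqref{sign}, and let $m\to\infty$. This proves \eqref{order}, with $g=f^\flat$, for $\Phi=\Phi_c$ and $\Psi=\Psi_c$, provided that the weights are $C^1$ and bounded together with their derivatives.

Next let $\eta\in C_c^\infty(\R)$ be symmetric decreasing. Then $T\eta=\eta'$, and $\langle h,\eta'\rangle\le0$ for every polarized $h$. So \eqref{e3} gives $\langle f^\flat,\eta\rangle\ge\langle f,\eta\rangle$. This is the first inequality in \eqref{order} for $\Phi(t)=t$ and $V=\eta$.

These inequalities were derived for $f\in C_c^\infty(\R)$, and they extend to $L^2_+$ by (ii). By approximation they hold when $V$ is the indicator of a symmetric interval, possibly $\R$, and $U$ is the indicator of a set $\{|x|>r\}$, $r\ge0$. The layer-cake formula then gives them for all the weights allowed in \eqref{order}.

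Every $\Phi\in\mathcal A$ and every $\Psi\in\mathcal B$ can be written as
$$
\Phi(t)=\beta_0t+\int_{[0,\infty)}\Phi_c(t)\,d\pi_1(c),\qquad
\Psi(t)=\beta_1t+\beta_2t^2+\int_{(0,\infty)}\Psi_c(t)\,d\pi_2(c),
$$
with non-negative constants and measures. These are the usual integral representations of the convex function $\Phi'$ and the concave function $\Psi'$, integrated once. Moreover, $\Psi_c(t)/(2c)$ increases to $t$ as $c\downarrow0$, and $\Psi_c(t)$ increases to $t^2$ as $c\uparrow\infty$. Tonelli's theorem and monotone convergence now prove (iii).

Finally, let $f$ be symmetric decreasing. Taking $V=f$ and $\Phi(t)=t$ in (iii) gives $\langle f^\flat,f\rangle\ge\|f\|_2^2$. Since $\|f^\flat\|_2=\|f\|_2$, we conclude that $f^\flat=f$.
\end{proof}

\subsection{Symmetrization in higher dimensions}
Here \emph{even} means even in each variable. Let $\mathcal E$ be the quadratic form of $\mathbb L_\a$, and let $\D_e$ consist of the even functions in its domain. Even functions from $C_c^\infty(\R^d)$ are dense in $\D_e$, and $\mathcal E(u,v)=\int\nabla u\cdot\nabla v\,dw_\a$ on $\D_e$.

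We need one result from the literature. If $u$ is even, Lipschitz and compactly supported, then $u^*$ is Lipschitz and
\begin{equation}\label{CR}
\int|\nabla u^*|^2\,dw_\a\le\int|\nabla u|^2\,dw_\a .
\end{equation}
This is deduced in \cite[Section 4]{CR} from the isoperimetric inequality with monomial weights \cite[Theorem 1.4]{CR} and Talenti's theorem \cite{T2}. Rearrangement is a contraction in $L^2(w_\a)$, and $\mathcal E$ is lower semicontinuous. Hence $u^*\in\D_e$ and \eqref{CR} holds for all $u\in\D_e$.

The next lemma follows by the classical comparison method of Talenti \cite{T1} and V\'azquez \cite{Va}. We include the argument.

\begin{lem}\label{lem:even}
If $f,g\in L^2_+$ are even, then $\langle\mathbb W_tf,g\rangle\le\langle\mathbb W_tf^*,g^*\rangle$ for all $t>0$.
\end{lem}

\begin{proof}
Let $B_r$ be the ball of radius $r$ centered at $0$. For a symmetric decreasing $F\in L^2_+$, write $f\ll F$ if
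$$
\int_Ef\,dw_\a\le\int_{B_r}F\,dw_\a\qquad\text{whenever }w_\a(E)=w_\a(B_r).
$$
By the layer-cake formula this implies $\langle f,h\rangle\le\langle F,h^*\rangle$ for $h\in L^2_+$. Clearly $f\ll f^*$.

Let $R=(I+\e\mathbb L_\a)^{-1}$. We shall show that, if $f$ is even and $f\ll F$, then $RF$ is symmetric decreasing and $Rf\ll RF$. This suffices, because $R^n\to\mathbb W_t$ strongly when $\e=t/n$ and $n\to\infty$.

The function $R\chi_E$ takes values in $[0,1]$ and has integral $w_\a(E)$. Hence
$$
\langle Rf,\chi_E\rangle=\langle f,R\chi_E\rangle\le\langle F,(R\chi_E)^*\rangle\le\int_{B_r}F\,dw_\a ,
$$
that is, $Rf\ll F$. In particular $RF\ll F$. The function $RF$ is radial, and its equation gives
$$
-\e\omega r^{N-1}(RF)'(r)=\int_{B_r}(F-RF)\,dw_\a\ge0 .
$$
So $RF$ is symmetric decreasing.

Put $u=Rf\in\D_e$, and write $u^*(x)=y(|x|)$. Let $H(r)=\int_{B_r}(F-u^*)\,dw_\a$. This function is non-negative, since $u\ll F$. Take $0\le\eta\in C_c(0,\infty)$ and set $\psi(t)=\int_0^t\eta$. Apply \eqref{CR} to the function $\int_0^u\sqrt\eta$, and then test the equation for $u$ with $\psi(u)$. We obtain
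\begin{align*}
\e\omega\int_0^\infty\eta(y)(y')^2r^{N-1}dr&\le\e\int\eta(u)|\nabla u|^2dw_\a=\langle f-u,\psi(u)\rangle\\
&\le\langle F-u^*,\psi(u^*)\rangle=\int_0^\infty\eta(y)\,|y'|\,H\,dr .
\end{align*}
By monotone approximation, the inequality between the extreme terms also holds when $\eta$ is the indicator of $y(S)$, where $S$ is a compact subset of $\{r>0:y'(r)<0\}$. In that case $\eta(y)=\chi_S$, because $y$ is monotone. It follows that
$$
\e\omega r^{N-1}|y'(r)|\le H(r)
$$
almost everywhere on $\{y'<0\}$. Where $y'=0$ this is trivially true.

Let $B$ be a centered ball and $\zeta=R\chi_B$. We have seen that $\zeta$ is symmetric decreasing. Therefore
\begin{align*}
\int_Bu^*\,dw_\a=\langle u^*,\zeta\rangle+\e\mathcal E(u^*,\zeta)
&\le\langle u^*,\zeta\rangle+\int_0^\infty H\,|\zeta'|\,dr\\
&=\langle F,\zeta\rangle=\int_BRF\,dw_\a .
\end{align*}
This shows that $Rf\ll RF$.
\end{proof}

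\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $S_if$ be obtained by applying the map of Theorem \ref{thm:one}, with parameter $\a_i$, in the variable $x_i$, the other variables $x'$ being fixed. That map is Lipschitz on $L^2_+$, so $S_if$ is measurable, and $S_i$ does not increase $L^2$ distances.

The function $S_if$ is even in $x_i$. It is also even in every other variable in which $f$ is even. A monotone radial weight is an even function of $x_i$, monotone in $|x_i|$. Hence $f\preceq S_if$, by Tonelli's theorem.

Apply Theorem \ref{thm:one} (iv), with a Gaussian $K$, to $f(\cdot,y')$ and $g(\cdot,x')$. Integrating against the positive heat kernel in $(x',y')$, we get
$$
\langle\mathbb W_tf,g\rangle\le\langle\mathbb W_tS_if,S_ig\rangle .
$$

Now define
$$
f^\sharp=(S_d\cdots S_1f)^* .
$$
The map $h\mapsto h^*$ does not increase $L^2$ distances, and $h\preceq h^*$ by the Hardy--Littlewood inequality. It fixes symmetric decreasing functions, as does each $S_i$. This proves (i)--(iii), and Lemma \ref{lem:even} gives \eqref{riesz}.

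Since $\|f^\sharp\|_2=\|f\|_2$, inequality \eqref{ps} for $s=1$ follows from \eqref{riesz} and \eqref{lim}. For $0<s<1$ we use instead
$$
\|\mathbb L_\a^{s/2}f\|_2^2=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(\|f\|_2^2-\langle\mathbb W_tf,f\rangle\big)\,t^{-1-s}\,dt. \qedhere
$$
\end{proof}

\section{Best constants in $L^p-L^q$ estimates}\label{sec:LpLq}

\subsection{Exponents on opposite sides of $2$}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
The best constant for $\mathbb P$ on radial functions is $C_0=\omega^{1/q-1/p}\mathbf C(P)$. Thus $\mathbf C(\mathbb P)\ge C_0$, and we may assume that $C_0<\infty$.

Let $f,g\ge0$ be bounded and compactly supported. Both $t^p$ and $t^{q'}$ belong to $\mathcal B$. By Theorem \ref{thm:multi},
\begin{align*}
\langle\mathbb Pf,g\rangle\le\langle\mathbb Pf^\sharp,g^\sharp\rangle
&\le C_0\,\|U_1(|x|)f^\sharp\|_p\,\|U_2(|x|)g^\sharp\|_{q'}\\
&\le C_0\,\|U_1(|x|)f\|_p\,\|U_2(|x|)g\|_{q'} .
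\end{align*}
Monotone convergence and duality give $\mathbf C(\mathbb P)\le C_0$.
\end{proof}

In dimension one the same proof, with Theorem \ref{thm:one}, applies to convolution with any symmetric decreasing kernel.

\begin{proof}[Proof of Corollary \ref{cor:sob}]
The heat kernel is positive, so replacing $f$ by $|f|$ does not increase $\|\mathbb L_\a^{s/2}f\|_2$. Replacing $|f|$ by $|f|^\sharp$ does not decrease the left-hand side and does not increase the right-hand side.
\end{proof}

\subsection{Exponents on the same side of $2$}
Let $d=1$. We shall apply \eqref{key} to an extremal pair, in the manner of a Kazdan--Warner obstruction \cite{KW}. The two trapezoid errors now have opposite signs, and two lemmas are needed to compare them.

For $1<s<2$ and $\xi>\eta>0$ let
$$
D_s(\xi,\eta)=\frac{\xi+\eta}2-\frac{s-1}{s}\,\frac{\xi^s-\eta^s}{\xi^{s-1}-\eta^{s-1}},
$$
and put $D_s(\xi,\xi)=0$. This is the difference between the arithmetic mean and a Stolarsky mean, and it is homogeneous of degree one. Write $\tau_s$ for $\tau_\Phi$ with $\Phi(t)=t^s/s$. Direct substitution shows that
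\begin{equation}\label{tauD}
\tau_s(\xi,\eta)=-(\xi^{s-1}-\eta^{s-1})\,D_s(\xi,\eta),\qquad
\tau_{s'}(\xi,\eta)=(\xi-\eta)\,D_s\big(\xi^{s'-1},\eta^{s'-1}\big).
\end{equation}

\begin{lem}\label{lem:mean}
$D_s(\xi,\eta)$ is non-increasing in $s$. The function $\varphi_s(z)=D_s(1+z,1-z)$ is non-negative and convex on $[0,1)$, and $\varphi_s(\vartheta z)\le\vartheta^2\varphi_s(z)$ for $0\le\vartheta\le1$.
\end{lem}

\begin{proof}
The term subtracted in $D_s$ is the mean of $t$ over $[\eta,\xi]$ with the weight $t^{s-2}$. This mean increases with $s$.

Put $\gamma=s-1$ and $\psi=s\varphi_s$. Then
$$
\psi(z)=1-\gamma z\coth(\gamma\artanh z).
$$
This function is even, is holomorphic in the unit disc, and vanishes at $0$. Differentiation gives
$$
z\psi'+\psi=(1-\gamma^2)z^2+\psi^2+z^2(z\psi'-\psi).
$$
Writing $\psi=\sum_{n\ge1}b_nz^{2n}$, we find $3b_1=1-\gamma^2$ and
$$
(2n+1)b_n=(2n-3)b_{n-1}+\sum_{j=1}^{n-1}b_jb_{n-j},\qquad n\ge2 .
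$$
Hence all $b_n$ are positive, and the remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:ker}
Let $k>0$, $\delta>0$, $0<\theta\le k+1/2$ and $K(x)=(\delta+x^2)^{-\theta}$. Then $K_o(x,y)\le(x/y)K_e(x,y)$ for all $x,y>0$.
\end{lem}

\begin{proof}
Since $K_o\le K_e$, we may assume that $z=x/y<1$. By \eqref{eo2}, the ratio $K_o/K_e$ is the mean of $s\in[-1,1]$ with the weight
$$
(1-\beta s)^{-\theta}(1-s^2)^{k-1},\qquad \beta=\frac{2xy}{\delta+x^2+y^2}\le\frac{2z}{1+z^2}.
$$
Increasing $\beta$ or $\theta$ multiplies this weight by an increasing function of $s$, and so increases the mean. It is therefore enough to consider $\beta=2z/(1+z^2)$ and $\theta=k+1/2$.

In that case the first factor of the weight is proportional to the ultraspherical Poisson kernel
$$
\frac{1-z^2}{(1-2zs+z^2)^{k+1/2}}=1+(2k+1)sz+\sum_{n\ge2}p_n(s)z^n .
$$
Here $p_n$ is a multiple of the Gegenbauer polynomial of degree $n$. It is thus orthogonal to $1$ and $s$ with respect to $(1-s^2)^{k-1}ds$. The mean of $s^2$ for this last weight is $1/(2k+1)$. So the mean in question equals $z$.
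\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We must show that the best constant can be computed on even functions. By Theorem \ref{thm:pot} and duality, we may assume that $2<p\le q$. Then $1<q'\le p'<2$. Up to a positive factor, $\mathbb I^{\a,\s}$ is the convolution with $|x|^{-2\theta}$, where $\theta=k+1/2-\s>0$.

\smallskip
\noindent\textbf{Step 1: regularization.}
For $\delta>0$ let
$$
K(x)=(\delta+x^2)^{-\theta},\qquad
h_1(x)=(\delta+x^2)^{-a/2}e^{-\delta x^2},\qquad
h_2(x)=(\delta+x^2)^{-b/2}e^{-\delta x^2},
$$
and put
$$
\Lambda=\sup\big\{\langle K*(h_1f),h_2g\rangle:\ f,g\ge0,\ \|f\|_p=\|g\|_{q'}=1\big\}.
$$
As $\delta\downarrow0$, the three functions increase to $|x|^{-2\theta}$, $|x|^{-a}$ and $|x|^{-b}$. By monotone convergence it suffices to prove that, for every $\delta$, the supremum $\Lambda$ is attained at even functions.

The kernel $h_2(x)\widetilde K(x,y)h_1(y)$ is bounded by a Gaussian, so it defines a compact operator from $L^p$ to $L^q$. Hence a maximizing pair $f,g$ exists. By Lemma \ref{lem:pol} we may take both functions polarized. Put
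$$
F=h_1f,\qquad G=h_2g,\qquad u=K*F,\qquad v=K*G .
$$
All four functions are polarized; for $u$ and $v$ this follows from \eqref{eo}. The functions $u$ and $v$ are $C^1$, bounded together with their derivatives, and at least $c(1+|x|)^{-2\theta}$ for some $c>0$.

Equality in H\"older's inequality gives $\Lambda f^{p-1}=h_1v$ and $\Lambda g^{q'-1}=h_2u$. Equivalently,
\begin{equation}\label{EL}
F=V_1v^{p'-1},\qquad G=V_2u^{q-1},
\end{equation}
where $V_1=\Lambda^{1-p'}h_1^{p'}$ and $V_2=\Lambda^{1-q}h_2^{q}$. These weights are smooth and even, and have Gaussian decay. Their derivatives are strictly negative on $(0,\infty)$.

\smallskip
\noindent\textbf{Step 2: the translation identity.}
The kernel associated with the Gaussian $e^{-\beta x^2}$ is $e^{-\beta(x^2+y^2)}E(2\beta xy)$. Here $E(z)=\int e^{zs}d\nu(s)$ is the Dunkl kernel, which satisfies $TE=E$. Applying $T$ in the variable $x$ therefore multiplies this kernel by $2\beta(y-x)$. Since
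$$
K(x)=\frac1{\Gamma(\theta)}\int_0^\infty e^{-\beta x^2}e^{-\beta\delta}\beta^{\theta-1}d\beta ,
$$
we get $T_x\widetilde K=-T_y\widetilde K$, and both sides are bounded. Consequently
$$
\langle F,Tv\rangle+\langle G,Tu\rangle=0 .
$$

Insert \eqref{EL}, and apply \eqref{key} with $\Phi(t)=t^{p'}/p'$ and with $\Phi(t)=t^q/q$. Using \eqref{tauD} and the homogeneity of $D_{q'}$, we arrive at
\begin{equation}\label{KW}
\int_0^\infty\Big[|V_1'|\,\frac{v_+^{p'}-v_-^{p'}}{p'}+|V_2'|\,\frac{u_+^{q}-u_-^{q}}{q}\Big]\,d\mu_\a=2k\,(X-Y),
\end{equation}
where
$$
X=\int_0^\infty(F_+-F_-)\,D_{p'}(v_+,v_-)\,\frac{d\mu_\a(x)}x,\qquad
Y=\int_0^\infty(u_+-u_-)\,D_{q'}(G_+,G_-)\,\frac{d\mu_\a(y)}y .
$$
For $k=0$ the right-hand side of \eqref{KW} is absent. For $k>0$ both $X$ and $Y$ are finite.

\smallskip
\noindent\textbf{Step 3: $X\le Y$ when $k>0$.}
Fix $x>0$, and put
$$
\vartheta(y)=\frac{K_o(x,y)}{K_e(x,y)},\qquad z(y)=\frac{G_+(y)-G_-(y)}{G_+(y)+G_-(y)} .
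$$
We have $0\le z<1$. By Lemmas \ref{lem:pol} and \ref{lem:ker}, $0\le\vartheta\le1\wedge(x/y)$.

In view of \eqref{eo}, the number $(v_+-v_-)(x)/(v_++v_-)(x)$ is the mean of $\vartheta z$ with respect to the measure $K_e(x,y)(G_++G_-)(y)\,d\mu_\a(y)$. The total mass of this measure is $(v_++v_-)(x)$. Lemma \ref{lem:mean} and Jensen's inequality give
\begin{align*}
D_{p'}(v_+,v_-)(x)\le D_{q'}(v_+,v_-)(x)
&\le\int_0^\infty\varphi_{q'}(\vartheta z)\,K_e(x,y)\,\frac{G_++G_-}2\,d\mu_\a(y)\\
&\le\int_0^\infty\vartheta^2K_e(x,y)\,D_{q'}(G_+,G_-)\,d\mu_\a(y)\\
&\le x\int_0^\infty K_o(x,y)\,D_{q'}(G_+,G_-)\,\frac{d\mu_\a(y)}y .
\end{align*}
Multiply by $(F_+-F_-)(x)/x\ge0$ and integrate in $x$. By \eqref{eo} and the symmetry of $K_o$, the result is $X\le Y$.

The integrand on the left of \eqref{KW} is non-negative, so it must vanish. Thus $u$ and $v$ are even. By \eqref{EL}, $f$ and $g$ are even as well.
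\end{proof}

\end{document}
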